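\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Stability and persistence for evolution equations driven by fBm]{Exponential stability and persistence for stochastic evolution equations driven by fractional Brownian motion of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize global exponential stability of the trivial solution of parabolic evolution equations with multiplicative fractional noise, $H\in(1/2,1)$, without any smallness condition. Stability holds if and only if the top Lyapunov exponent $\Lambda$ of the linearization is negative, there is an absorbing ball, and balls can be steered towards zero. For dissipative equations with nondegenerate noise we prove that $\Lambda>0$ makes every nonzero solution persist and yields a nontrivial stationary solution. If balls can be steered towards zero, every nonzero solution has the exact exponential rate $\min(\Lambda,0)$. The results apply to reaction--diffusion systems in any dimension and need no order preservation.
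\end{abstract}

\maketitle

\section{Introduction}

This article concerns the longtime behavior of the equation
\begin{equation}\label{eq}
du(t)=(Au(t)+F(u(t)))\,dt+G(u(t))\,dB^H(t),\quad t\ge0,\qquad u(0)=u_0,
\end{equation}
in a separable Banach space $V$. Here $A$ generates an analytic semigroup, $F$ and $G$ vanish at zero, and $B^H$ is a possibly infinite-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(1/2,1)$. We ask when the trivial solution attracts all solutions exponentially fast, and what the solutions do when it does not.

For It\^o equations in $\RR^d$ the answer is classical. Khasminskii \cite{Kh} related stability to the top Lyapunov exponent $\Lambda$ of the linearization at zero. Baxendale \cite{Ba} showed, under recurrence and nondegeneracy conditions, that all solutions tend to zero if $\Lambda<0$, while a nontrivial stationary solution appears if $\Lambda>0$. This dichotomy underlies the theory of stochastic persistence \cite{Be}, which F\"oldes and Stacy \cite{FS} have extended to Markov processes in infinite dimensions. These works rest on the Markov property. For SPDEs there is a second difficulty: the direction $u/\|u\|$ may escape to high frequencies, where the decay is arbitrarily fast. Hairer and Rosati \cite{HR} excluded this for a class of linear equations with white noise, see also \cite{HPRY}. They point out that little is known about the corresponding nonlinear problem outside the order-preserving case.

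For fBm, Duc, Garrido-Atienza, Neuenkirch and Schmalfu{\ss} \cite{DGNS} proved global exponential stability of \eqref{eq} when the decay of the semigroup dominates the Lipschitz constant of $F$ and the noise is small. Further sufficient conditions for Young and rough differential equations are given in \cite{GNS,DHC1,DHC2}. Ghani Varzaneh and Riedel \cite{GR} constructed local invariant manifolds for rough evolution equations and deduced local stability from $\Lambda<0$. For additive fractional noise in $\RR^d$, negativity of the exponent and weak synchronization are studied in \cite{BG1,BG2}. To our knowledge, neither a necessary and sufficient condition for global stability nor a persistence theorem under $\Lambda>0$ has been available for \eqref{eq}, even in $\RR^d$.

We provide both. Theorem \ref{T1} characterizes global exponential stability for noise of any size and any degeneracy, and identifies the optimal rate as $-\Lambda$. Theorem \ref{T2}, the main result, treats individual solutions of dissipative equations under two nondegeneracy conditions that involve only the linearization. If balls can be steered towards zero, then for every $u_0\neq0$
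\[
\lim_{t\to\infty}\frac1t\log\|u(t)\|=\min(\Lambda,0)\qquad\text{almost surely.}
\]
If $\Lambda>0$, every nonzero solution spends most of its time away from zero, and there is a nontrivial stationary solution. For $\Lambda=0$ we determine the exponential rate only. We do not address uniqueness of the stationary solution.

The usual substitute for the Markov property is to add the past of the noise to the state \cite{HO}. We split off from $B^H$ an independent component that is renewed on every unit interval, and we condition on the rest. Such decompositions of Gaussian processes are a known device, for instance in the study of conditional full support \cite{GSZ}. The main work is to exclude fast decay. That noise can return energy from high to low frequencies is the mechanism of \cite{HR,HPRY}. We exploit it through a new argument over dyadic time scales: with overwhelming probability, a short interval on which the solution decays slowly is soon followed by such an interval of twice the length. This argument needs no Lyapunov functional and applies directly to the nonlinear equation.

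Section \ref{s2} contains the assumptions, the pathwise estimates and the splitting of the noise. Section \ref{s3} proves the stability criterion. Section \ref{s4} proves the main theorem, using a bound on the decay that is established in Section \ref{s5}. In Section \ref{s6} we verify the hypotheses for reaction--diffusion systems and compare with the deterministic equation.

\section{Analytic preliminaries. Mild solutions and a splitting of the noise}\label{s2}

Let $(V,\|\cdot\|)$ and $U$ be real separable Banach spaces. We assume throughout:
\begin{itemize}
\item[{\bf(A1)}] $A$ has a compact inverse and generates an analytic $C_0$-semigroup $S$ on $V$ with $\|S(t)\|\le e^{-\lambda t}$ for some $\lambda>0$.
\item[{\bf(A2)}] $F:V\to V$ is Lipschitz continuous, and $\|F(u)-F_0u\|\le c\|u\|^2$ for some $F_0\in L(V)$.
\item[{\bf(A3)}] $G:V\to L(U,V)$ is Fr\'echet differentiable with a bounded, Lipschitz continuous derivative, and $G(0)=0$. We put $G_0=DG(0)$.
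\end{itemize}
This includes the Hilbert space setting of \cite{DGNS} whenever $F$ can be linearized as in {\bf(A2)}. The letter $c$ denotes deterministic constants that do not depend on $u_0$ and may change from line to line.

Let $V_\delta=D((-A)^\delta)$ and $W=V_{1/2}$. The embedding $W\subset V$ is compact. For $\delta\in\{0,1/2\}$ and $0<s\le t\le1$,
\begin{equation}\label{sg}
\|S(t)\|_{L(V,V_\delta)}\le ct^{-\delta},\quad \|S(t)-{\rm id}\|_{L(W,V)}\le ct^{1/2},\quad \|S(t)-S(s)\|_{L(V,V_\delta)}\le c(t-s)s^{-1-\delta}.
\end{equation}
Fix $\beta\in(1/2,H)$ and $\alpha\in(1-\beta,1/2)$. We write $\tn{\omega}_I$ for the $\beta$-H\"older seminorm of a $U$-valued path on an interval $I$. Let $\cC_T$ be the closure in this seminorm of the $C^1$ paths on $[0,T]$ that start at zero. As in \cite{CGGS,DGNS}, we use the damped norms
\[
\|g\|_{a,\tau}=\|g\|_\infty+\sup_{0<s<t\le\tau}s^a\frac{\|g(t)-g(s)\|}{(t-s)^a},\qquad \|g\|_\tau=\|g\|_{1/2,\tau},
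\]
for continuous functions on $[0,\tau]$. They satisfy
\begin{equation}\label{int}
\|g\|_{\alpha,\tau}\le3\|g\|_\infty^{1-2\alpha}\|g\|_\tau^{2\alpha}\le 3\|g\|_\tau .
\end{equation}
By {\bf(A3)} and the mean value theorem,
\begin{equation}\label{comp}
\begin{gathered}
\|G(u)\|_\tau\le c\|u\|_\tau,\qquad \|G(u)-G_0(u)\|_\tau\le c\|u\|_\tau^2,\\
\|G(u)-G(v)\|_\tau\le c(1+\|u\|_\tau+\|v\|_\tau)\|u-v\|_\tau .
\end{gathered}
\end{equation}
Integrals with respect to $\omega$ are Young integrals \cite{Y}, improper at the endpoints.

\begin{lemma}\label{Lint}
Let $\tau\le1$ and $I(t)=S(t)v+\int_0^tS(t-r)f(r)\,dr+\int_0^tS(t-r)g(r)\,d\omega(r)$. Then
\[
\|I\|_\tau+\sup_{0<t\le\tau}t^{1/2}\|I(t)\|_W\le c\big(\|v\|+\tau\|f\|_\infty+\tau^\beta\tn{\omega}_{[0,\tau]}\|g\|_{\alpha,\tau}\big).
\]
\end{lemma}

\begin{proof}
Cut $(s,t)\subset(0,\tau)$ into intervals, two of each length $l=2^{-j}(t-s)$, $j\ge2$, at distance at least $l$ from $s$ and $t$. On such an interval, \eqref{sg} shows that $r\mapsto S(t-r)g(r)\in L(U,V_\delta)$ is bounded by $cl^{-\delta}\|g\|_{\alpha,\tau}$ and has $\alpha$-H\"older seminorm at most $cl^{-\delta-\alpha}\|g\|_{\alpha,\tau}$. Since $\alpha+\beta>1$, Young's estimate and summation over $j$ give
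\[
\Big\|\int_s^tS(t-r)g(r)\,d\omega(r)\Big\|_{V_\delta}\le c(t-s)^{\beta-\delta}\tn{\omega}_{[0,\tau]}\|g\|_{\alpha,\tau},\qquad \delta\in\{0,1/2\}.
\]
The Lebesgue integral over $[s,t]$ is bounded in $V_\delta$ by $c(t-s)^{1-\delta}\|f\|_\infty$. This bounds $I(t)$ in $V$ and in $W$. Finally, $I(t)-I(s)$ is the sum of $(S(t-s)-{\rm id})I(s)$ and the two integrals over $[s,t]$, and \eqref{sg} gives the H\"older bound.
\end{proof}

Put $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. A mild solution of \eqref{eq} driven by $\omega$ is a function with locally finite damped norm such that
\[
u(t)=S(t)u_0+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r).
\]
The next lemma is standard, compare \cite{CGGS}.

\begin{lemma}\label{Lsol}
For $\omega\in\cC_T$ and $u_0\in V$ there is a unique mild solution $u(t)=\varphi(t,\omega,u_0)$. The map $\varphi$ is a cocycle over $\theta$, and it is Lipschitz continuous in $(\omega,u_0)$ on bounded sets. Denote by $\Phi(t,\omega)\in L(V)$ the cocycle obtained with $F_0,G_0$ in place of $F,G$.
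\begin{enumerate}
\item[(i)] There are $c_0\in(0,1]$ and $c_1\ge1$ such that, if $w=1+\tn{\omega}_{[0,\tau]}$ and $\tau^\beta w\le c_0$, then for $0<t\le\tau$
\[
\|u\|_\tau\le c_1\|u_0\|,\qquad\|u(t)\|_W\le c_1t^{-1/2}\|u_0\|,\qquad\|u(t)-S(t)u_0\|\le c_1wt^\beta\|u_0\|.
\]
\item[(ii)] For $T\in\NN$ there is $c_T$ such that $K_T(\omega)=\exp\big(c_T(1+\tn{\omega}_{[0,T]})^{1/\beta}\big)$ satisfies, for $0\le s\le t\le T$,
\[
\|u(t)\|\le K_T\|u(s)\|,\qquad\|u(T)\|_W\le K_T\|u_0\|,\qquad\|u(T)-\Phi(T,\omega)u_0\|\le K_T\|u_0\|^2.
\]
The first two bounds also hold for the linear equation.
\item[(iii)] The map $\cC_T\ni\omega\mapsto\Phi(T,\omega)\in L(V)$ is continuous, and it is real analytic on every line.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Lint}, \eqref{int} and \eqref{comp}, the mild formulation is a contraction on a ball, on an interval whose length depends only on bounds for $\|u_0\|$ and $w$. The same estimates give uniqueness and Lipschitz dependence there. Every solution satisfies $\|u\|_\tau\le c\|u_0\|+c\tau^\beta w\|u\|_\tau$. Together with Lemma \ref{Lint} this gives (i), and hence global existence. Under the condition in (i), the difference $e$ between a solution of the nonlinear and a solution of the linear equation satisfies $\|e\|_\tau\le c\|e(0)\|+c\|u\|_\tau^2$. Iterating these bounds over at most $cT(1+\tn{\omega}_{[0,T]})^{1/\beta}$ intervals proves (ii). For $\omega$ in a bounded set, $\Phi(T,\omega)$ is a finite product of operators given by uniformly convergent Neumann series in an operator that is affine in $\omega$. This proves (iii).
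\end{proof}

Our main theorem uses the following dissipativity condition. It restricts neither the size of the noise nor the derivatives at zero.
\begin{itemize}
\item[{\bf(A4)}] $G$ is bounded, and $\|F(u)\|\le c+\lambda'\|u\|$ for some $\lambda'<\lambda$.
\end{itemize}

\begin{lemma}\label{Ldis}
Assume {\bf(A4)} and put $w(\omega)=1+\tn{\omega}_{[0,1]}$. There are $\varrho\in(0,1)$ and $q\ge1$ such that
\[
\|u(1)\|\le\varrho\|u_0\|+cw^q,\qquad\|u\|_1+\|u(1)\|_W\le c(\|u_0\|+w^q).
\]
\end{lemma}

\begin{proof}
Let $J(t)=\int_0^tS(t-r)G(u(r))\,d\omega(r)$ and $X=\|J\|_1+\|J(1)\|_W$. Gronwall's lemma for $u-J$ gives $\|u(t)\|\le e^{-(\lambda-\lambda')t}\|u_0\|+c(1+X)$ on $[0,1]$. By Lemma \ref{Lint}, $\|u\|_1+\|u(1)\|_W\le c(1+\|u_0\|+X)$. Since $G$ is bounded, Lemma \ref{Lint} and \eqref{int} give $X\le cw(1+\|u_0\|+X)^{2\alpha}$. As $2\alpha<1$, it follows that $X\le\eps\|u_0\|+c_\eps w^q$ for every $\eps>0$, with $q=1/(1-2\alpha)$.
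\end{proof}

We now specify the noise; see \cite{Bo} for the facts on Gaussian measures used below. Let $\gamma$ be a centered Gaussian measure on $U$, with Cameron--Martin space $(U_0,\|\cdot\|_0)$ and an orthonormal basis $(k_i)$ of $U_0$. Replacing $U$ by the support of $\gamma$, we assume that $U_0$ is dense in $U$. Then $B^H=\sum_iB^H_ik_i$, with independent two-sided scalar fBms $B_i^H$. For a trace class covariance $Q$ on a Hilbert space, $U_0$ is the range of $Q^{1/2}$.

Let $\Omega$ be the separable Fr\'echet space of paths $\omega:\RR\to U$, $\omega(0)=0$, that are $\beta$-H\"older limits of $C^1$ paths on compact intervals. Let $\PP$ be the law of $B^H$ on $\Omega$. The correlations of the increments tend to zero, so every $\theta_T$, $T>0$, is ergodic. The seminorms $\tn{\omega}_I$ have moments of all orders. In particular $\log K_T(\theta_n\omega)=o(n)$ almost surely. By Kingman's theorem the \emph{top Lyapunov exponent}
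\[
\Lambda=\lim_{n\to\infty}\frac1n\log\|\Phi(n,\omega)\|=\lim_{n\to\infty}\frac1n\EE\log\|\Phi(n,\cdot)\|=\inf_{n\ge1}\frac1n\EE\log\|\Phi(n,\cdot)\|\in[-\infty,\infty)
\]
exists almost surely.

Under {\bf(A4)}, put $R(\omega)=1+c\sum_{j\ge1}\varrho^{j-1}w(\theta_{-j}\omega)^q$. Lemma \ref{Ldis} gives, for $n\ge1$,
\begin{equation}\label{abs}
\|u(n)\|\le\varrho^n\|u_0\|+R(\theta_n\omega)-1,\qquad\sup_{n\le t\le n+3}\|u(t)\|_W\le c\varrho^n\|u_0\|+\bar R(\theta_n\omega),
\end{equation}
where $\bar R(\omega)=c\big(R(\theta_{-1}\omega)+(1+\tn{\omega}_{[-1,3]})^q\big)$. Both $R$ and $\bar R$ have moments of all orders.

\begin{lemma}\label{Lsplit}
There is $c_H>0$ such that, on a suitable probability space,
\[
B^H=\tilde B+\xi,\qquad\xi(t)=c_H\int_0^tb(s)\,ds,
\]
where $b$ is independent of $\tilde B$, and the restrictions of $b$ to the intervals $[n,n+1]$, $n\in\ZZ$, are independent $U$-valued Brownian bridges associated with $\gamma$.
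\end{lemma}

\begin{proof}
Consider first the scalar case, and let $\phi$ be a step function with compact support. The unit ball of the Cameron--Martin space of $b$ consists of the $f$ that vanish on $\ZZ$ and satisfy $\|f'\|_{L^2(\RR)}\le1$. Such $f$ satisfy $\|f\|_{L^2(\RR)}\le1$. Since $|\zeta|^{2H-1}\le1+\zeta^2$,
\[
{\rm Var}\int\phi b\,dt=\sup_f\Big(\int\phi f\,dt\Big)^2\le c\int\frac{|\hat\phi(\zeta)|^2}{1+\zeta^2}\,d\zeta\le c\int|\hat\phi(\zeta)|^2|\zeta|^{1-2H}\,d\zeta .
\]
The last integral is a constant multiple of ${\rm Var}\int\phi\,dB^H$. Hence, for small $c_H$, the difference of the covariances of $B^H$ and $\xi$ is positive semidefinite. Let $\tilde B$ be an independent centered Gaussian process with this covariance. In the general case, do this independently for each $B_i^H$ and sum against the $k_i$.
\end{proof}

From now on we write $\omega=\tilde B+\xi$ and $\cG_t=\sigma(\tilde B;\,b(s),\,s\le t)$. Thus $u(t)$ is $\cG_t$-measurable. The paths $\xi_n=\theta_n\xi|_{[0,1]}$ are independent and identically distributed. Their Cameron--Martin space consists of the $h$ with $h(0)=0$ and $\dot h\in H_0^1(0,1;U_0)$, with norm $c_H^{-1}\|\ddot h\|_{L^2}$. It is dense in $\cC_1$, because $\tn{h}_{[0,1]}\le\|\dot h\|_{L^{1/(1-\beta)}(0,1;U)}$. Hence $\xi$ has full support in every $\cC_T$, $T\in\NN$.

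We record two elementary facts.
\begin{itemize}
\item[{\bf(F1)}] Let $X$ be Gaussian and let $h\ne0$ have Cameron--Martin norm $|h|$. If a Borel set $E$ is such that $\{s\in\RR:x+sh\in E\}$ has Lebesgue measure at most $\eps$ for every $x$, then $\PP(X\in E)\le\eps|h|$.
\item[{\bf(F2)}] If $X_n$ is $\cG_{n+T}$-measurable, $\sup_n\EE X_n^2<\infty$ and $\EE[X_n|\cG_n]\le C$, then almost surely $\limsup_N\frac1N\sum_{n<N}X_n\le C$.
\end{itemize}
For the first, write $X=X'+Zh/|h|$ with a standard normal $Z$ independent of $X'$. For the second, apply the strong law for martingale differences along each residue class modulo $T$.

\section{Exponential stability of the trivial solution}\label{s3}

We use the notion of stability of \cite{DGNS}, up to null sets.

\begin{definition}
The trivial solution is \emph{exponentially stable} if there is $\rho>0$ such that, for every $R_1>0$, almost surely
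\[
\sup_{t\ge0}\ \sup_{\|u_0\|\le R_1}e^{\rho t}\|\varphi(t,\omega,u_0)\|<\infty .
\]
\end{definition}

Consider the following two conditions.
\begin{itemize}
\item[{\bf(S1)}] There is a finite random variable $R$, depending only on $\omega|_{(-\infty,0]}$, such that for every $R_1>0$, almost surely, $\sup_{\|u_0\|\le R_1}\|\varphi(n,\omega,u_0)\|\le R(\theta_n\omega)$ for all large $n$.
\item[{\bf(S2)}] For all $R_1>r>0$ there are $T\in\NN$ and $h\in\cC_T$ with $\sup_{\|u_0\|\le R_1}\|\varphi(T,h,u_0)\|<r$.
\end{itemize}
By \eqref{abs}, {\bf(A4)} implies {\bf(S1)}. Condition {\bf(S2)} is a deterministic control property. It holds with $h=0$ if the equation without noise is exponentially stable, but it is much weaker, see Section \ref{s6}.

\begin{theorem}\label{T1}
Assume {\bf(A1)}--{\bf(A3)}. The trivial solution of \eqref{eq} is exponentially stable if and only if $\Lambda<0$ and {\bf(S1)}, {\bf(S2)} hold. In that case, for every $R_1>0$,
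\[
\lim_{t\to\infty}\frac1t\log\sup_{\|u_0\|\le R_1}\|\varphi(t,\omega,u_0)\|=\Lambda\qquad\text{almost surely.}
\]
\end{theorem}

The local part of the proof is the following lemma. Part (i) is the principle of linearized stability, compare \cite{GR}. Part (ii) adapts the classical proof that linear instability implies nonlinear instability, compare \cite[Section 5.1]{He}.

\begin{lemma}\label{Lloc}
{\rm(i)} Let $\Lambda<\Lambda_1<0$. There are almost surely positive and finite random variables $r(\omega)$ and $C(\omega)$, depending only on $\omega|_{[0,\infty)}$, such that $\|u_0\|\le r(\omega)$ implies $\|u(n)\|\le2C(\omega)e^{\Lambda_1n}\|u_0\|$ for all $n$.

{\rm(ii)} For every $R_1>0$, almost surely, $\liminf_n\frac1n\log\sup_{\|u_0\|\le R_1}\|u(n)\|\ge\min(\Lambda,0)$.
\end{lemma}

\begin{proof}
Let $\Lambda<\Lambda_2<\Lambda_1$ be arbitrary and let $\eps>0$. Choose $T$ and $M$ such that $g=\max(\log\|\Phi(T,\cdot)\|,-M)$ has mean less than $T\Lambda_2$. Cut $[j,n]$ into blocks $[iT,(i+1)T]$ and at most $2T$ unit intervals. Birkhoff's theorem for $g$ and $\theta_T$ gives
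\[
\log\|\Phi(n-j,\theta_j\omega)\|\le\Lambda_2(n-j)+o(n),\qquad\text{uniformly in }0\le j\le n.
\]
Hence there is a finite $C(\omega)\ge1$, depending only on $\omega|_{[0,\infty)}$, with
\[
\|\Phi(n-j,\theta_j\omega)\|\le Ce^{\eps j+\Lambda_1(n-j)},\qquad K_1(\theta_j\omega)\le Ce^{\eps j},\qquad0\le j\le n .
\]
We have
\[
u(n)-\Phi(n,\omega)u_0=\sum_{j<n}\Phi(n-j-1,\theta_{j+1}\omega)\big(u(j+1)-\Phi(1,\theta_j\omega)u(j)\big).
\]
Put $x_j=e^{-\Lambda_1j}\|u(j)\|$ and $C'=C^2e^{\eps-\Lambda_1}$. Lemma \ref{Lsol}(ii) yields
\begin{equation}\label{duh}
e^{-\Lambda_1n}\|u(n)-\Phi(n,\omega)u_0\|\le C'\sum_{j<n}e^{(\Lambda_1+2\eps)j}x_j^2 .
\end{equation}
By induction, $x_j\le2Cx_0$ for all $j\le n$, provided that
\begin{equation}\label{small}
4CC'x_0\sum_{j<n}e^{(\Lambda_1+2\eps)j}\le1 .
\end{equation}
If $\Lambda_1<0$, take $\eps=-\Lambda_1/4$. Then the sums in \eqref{small} are bounded in $n$, and (i) follows.

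For (ii) we may assume $\Lambda>-\infty$. Take $\Lambda_1=\Lambda+\eps$ and put $\Lambda^+=\max(\Lambda,0)$. For large $n$ choose $u_0$ with $\|u_0\|=e^{-(\Lambda^++7\eps)n}$ and $\|\Phi(n,\omega)u_0\|\ge e^{(\Lambda-\eps)n}\|u_0\|$. The sum in \eqref{small} is at most $ne^{(\Lambda^++3\eps)n}$, so \eqref{small} holds for large $n$. Then \eqref{duh} gives
\[
\|u(n)-\Phi(n,\omega)u_0\|\le4C^2C'ne^{(\Lambda-3\eps)n}\|u_0\|.
\]
Therefore $\|u(n)\|\ge\frac12e^{(\Lambda-\Lambda^+-8\eps)n}$ for large $n$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the trivial solution is exponentially stable. Then $\Lambda<0$ by Lemma \ref{Lloc}(ii), {\bf(S1)} holds with $R\equiv1$, and {\bf(S2)} holds with a typical sample path as $h$.

Conversely, let $\Lambda<\Lambda_1<0$ and take $r(\omega)$ from Lemma \ref{Lloc}(i). Choose numbers $R_0>r_0>0$ with $\PP(R\le R_0)>1/2$ and $\PP(r\ge r_0)>1/2$. Take $T$ and $h$ from {\bf(S2)} for $R_0$ and $r_0$. By Lemma \ref{Lsol}, $h$ has an open neighborhood $O\subset\cC_T$ all of whose elements map the ball of radius $R_0$ into the ball of radius $r_0$ at time $T$. The event
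\[
E_1=\{R(\omega)\le R_0,\ r(\theta_T\omega)\ge r_0\}
\]
has positive probability. It is determined by $\tilde B$ and the values of $b$ outside $[0,T]$. Given these, $\omega|_{[0,T]}$ has full support in $\cC_T$. Hence $E=E_1\cap\{\omega|_{[0,T]}\in O\}$ has positive probability.

By ergodicity, almost surely $\theta_n\omega\in E$ for infinitely many $n$. Given $R_1$, take such an $n$ for which the bound in {\bf(S1)} holds. Then $\|u(n+T)\|\le r(\theta_{n+T}\omega)$ whenever $\|u_0\|\le R_1$. Lemma \ref{Lloc}(i) now gives uniform decay at rate $-\Lambda_1$ along the integers. Let $\Lambda_1\downarrow\Lambda$ and use Lemma \ref{Lloc}(ii) to obtain the limit along the integers. Lemma \ref{Lsol}(ii) and $\log K_1(\theta_n\omega)=o(n)$ extend it to real times.
\end{proof}

\section{Exact decay rate and persistence of nontrivial solutions}\label{s4}

Theorem \ref{T1} says nothing about a given solution when $\Lambda\ge0$. Without noise, a solution may lie on a stable manifold and decay at an arbitrarily high rate. Some nondegeneracy is therefore necessary. We define the \emph{frequency} of $v\in W\setminus\{0\}$ by $\mu(v)=\|v\|_W^2/\|v\|^2$, and we assume:
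\begin{itemize}
\item[{\bf(N1)}] For every $v\ne0$, the vectors $\Phi(1,h)v$, $h\in\cC_1$, span a dense subspace of $V$.
\item[{\bf(N2)}] There is $\kappa\ge1$ with the following property. For every $v\in W\setminus\{0\}$ with $\mu=\mu(v)\ge\kappa$ there is $k\in U_0$ such that
\[
\|k\|_U\le1,\qquad\|k\|_0\le\mu^\kappa,\qquad\|S(t)G_0(v)k\|\ge(2+\mu t)^{-\kappa}\|v\|\quad\text{for }0<t\le1 .
\]
\end{itemize}
Condition {\bf(N1)} is an irreducibility condition of the kind used for random matrix products \cite{FK}. Condition {\bf(N2)} says that the noise can turn a high-frequency state into one that decays only polynomially on its own time scale $1/\mu$. It is void if $\dim V<\infty$. Section \ref{s6} verifies both conditions for reaction--diffusion systems.

\begin{theorem}\label{T2}
Assume {\bf(A1)}--{\bf(A4)}, {\bf(N1)} and {\bf(N2)}. Then $\Lambda>-\infty$, and the following statements hold.
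\begin{enumerate}
\item[(i)] For every $u_0\ne0$, almost surely, $u(t)\ne0$ for all $t\ge0$ and
\[
\liminf_{t\to\infty}\frac1t\log\|u(t)\|\ge\min(\Lambda,0).
\]
If $\Lambda\ge0$ or {\bf(S2)} holds, the limit exists and equals $\min(\Lambda,0)$.
\item[(ii)] Let $\Lambda>0$. For every $\eta>0$ there is a deterministic $r>0$ such that, for every $u_0\ne0$,
\[
\limsup_{t\to\infty}\frac1t\int_0^t1_{\{\|u(s)\|\le r\}}\,ds\le\eta\qquad\text{almost surely.}
\]
\item[(iii)] Let $\Lambda>0$. There is a random probability measure $\nu_\omega$ on $V$, depending only on $\omega|_{(-\infty,0]}$, such that $\nu_\omega(\{0\})=0$ and, for each $t\ge0$, $\varphi(t,\omega,\cdot)$ maps $\nu_\omega$ to $\nu_{\theta_t\omega}$, almost surely. In other words, \eqref{eq} has a nontrivial, nonanticipating stationary solution.
\end{enumerate}
\end{theorem}

If $\Lambda<0$ and {\bf(S2)} holds, Theorem \ref{T1} shows that there is no nontrivial stationary solution. The proof of Theorem \ref{T2} relies on the following bound, which is proved in Section \ref{s5}.

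\begin{proposition}\label{P}
Assume {\bf(A1)}--{\bf(A4)} and {\bf(N2)}. There is a constant $C_*$ such that for every $u_0\ne0$, almost surely, $u$ never vanishes and $y_n=\log\|u(n)\|$ satisfies
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}(y_{n+1}-y_n)^2\le C_* .
\]
\end{proposition}

In the rest of this section we work under the hypotheses of Theorem \ref{T2}. Proposition \ref{P} gives $\liminf y_n/n\ge-\sqrt{C_*}$ almost surely. Comparing this with Lemma \ref{Lloc}(i) for a small $u_0\neq0$, we find $\Lambda\ge-\sqrt{C_*}>-\infty$.

We next show that one unit of noise gives any direction a component that is seen by the future dynamics. Call $L\in L(V)$ \emph{$M$-visible} if $\|L\|_{L(W,V)}\ge\|L\|/M>0$.

\begin{lemma}\label{Lanti}
Let $\mathcal K\subset V\setminus\{0\}$ and $\mathcal W\subset\cC_1$ be compact, and let $M,\eta>0$. There is $a>0$ such that
\[
\PP\big(\|L\Phi(1,\zeta+\xi_0)z\|\le a\|L\|\big)\le\eta
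\]
for all $z\in\mathcal K$, all $\zeta\in\mathcal W$ and all $M$-visible $L$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $z_j,\zeta_j,L_j$ for $a=1/j$, with $\|L_j\|=1$. Let $B$ be the closure in $V$ of the unit ball of $W$, which is compact. Composing $L_j$ with a suitable functional of norm one gives $\ell_j\in V^*$ with $|\ell_j(\cdot)|\le\|L_j\cdot\|$ and $\max_B|\ell_j|\ge1/(2M)$. Along a subsequence, $z_j\to z$, $\zeta_j\to\zeta$ and $\ell_j\to\ell$ in the weak-$*$ sense. The last convergence is uniform on $B$, so $\ell\ne0$. Put $f(x)=\ell(\Phi(1,\zeta+x)z)$ for $x\in\cC_1$. By Lemma \ref{Lsol}(iii) and Fatou's lemma, $\PP(f(\xi_0)=0)\ge\eta$.

On the other hand, $f$ is continuous and analytic on lines, and $f\not\equiv0$ by {\bf(N1)}. Let $(h_i)$ be a sequence of nonzero Cameron--Martin vectors of $\xi_0$ that is dense in $\cC_1$. Then
\[
\{f=0\}=\bigcup_i\{x:f(x)=0,\ f(x+h_i)\ne0\}.
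\]
By analyticity, the $i$-th set meets every line with direction $h_i$ in a countable set. It is therefore null by {\bf(F1)}, a contradiction.
\end{proof}

The upper density of $\mathcal B\subset\NN$ is $\limsup_N\frac1N\#(\mathcal B\cap[0,N))$.

\begin{lemma}\label{Lgrow}
For every $\eta\in(0,1)$ there are $T\in\NN$ and $r>0$ such that for every $u_0\ne0$, almost surely,
\[
\mathcal B=\{n:\ \|u(n)\|\le r,\ y_{n+T}-y_n<T(\Lambda-\eta)\}
\]
has upper density at most $\eta$.
\end{lemma}

\begin{proof}
Put $z_n=u(n)/\|u(n)\|$ and $L_n=\Phi(T-1,\theta_{n+1}\omega)$. We discard six sets of times, each of which almost surely has upper density at most $\eta/6$.

(1) We have $\log\|z_n\|_W\le\log K_1(\theta_{n-1}\omega)+|y_n-y_{n-1}|$. By Birkhoff's theorem and Proposition \ref{P}, for a large deterministic $M_1$ we may discard the $n$ with $\|z_n\|_W>M_1$. The remaining $z_n$ lie in a fixed compact subset $\mathcal K$ of the unit sphere.

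(2) The laws of $\omega|_{[0,1]}$ and $\xi_0$ on $\cC_1$ are tight, and $\theta_n\tilde B=\theta_n\omega-\xi_n$ on $[0,1]$. By Birkhoff's theorem and the law of large numbers, there is a compact $\mathcal W\subset\cC_1$ such that we may discard the $n$ with $\theta_n\tilde B|_{[0,1]}\notin\mathcal W$.

(3) The numbers $e_T=\EE\log\|\Phi(T,\cdot)\|$ are finite, and $e_T/T\to\Lambda$. Hence the set $\mathcal T$ of those $T\ge2$ with $e_T-e_{T-1}\ge\Lambda-1$ is infinite. The random variable
\[
Y=\log\|L_0\|+\log K_1(\omega)-\log\|\Phi(T,\omega)\|
\]
is nonnegative, and $\EE Y\le1-\Lambda+\EE\log K_1$ for $T\in\mathcal T$. Since $\|\Phi(T,\omega)\|\le\|L_0\|_{L(W,V)}K_1(\omega)$, the operator $L_0$ is $e^Y$-visible. By Markov's inequality and Birkhoff's theorem, there is $M$, independent of $T\in\mathcal T$, such that we may discard the $n$ for which $L_n$ is not $M$-visible.

(4) Take $a$ from Lemma \ref{Lanti} for $\mathcal K,\mathcal W,M$ and $\eta/6$. Let $E_n$ be the event that $n$ was not discarded in (1)--(3) and $\|\Phi(T,\theta_n\omega)z_n\|\le a\|L_n\|$. We have $\Phi(T,\theta_n\omega)=L_n\Phi(1,\theta_n\tilde B+\xi_n)$, and $\xi_n$ is independent of $\cG_n$ and $L_n$ jointly. Hence $\PP(E_n|\cG_n)\le\eta/6$. As $E_n\in\cG_{n+T}$, {\bf(F2)} allows us to discard the $n$ for which $E_n$ occurs.

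(5) Now fix $T\in\mathcal T$ so large that $a\ge2e^{-T\eta/2}$ and $\PP(\|L_0\|<e^{T(\Lambda-\eta/2)})\le\eta/6$. Discard the $n$ with $\|L_n\|<e^{T(\Lambda-\eta/2)}$.

(6) Choose $r$ so small that we may discard the $n$ with $rK_T(\theta_n\omega)>e^{T(\Lambda-\eta)}$.

For a remaining $n$ with $\|u(n)\|\le r$, Lemma \ref{Lsol}(ii) gives
\[
\frac{\|u(n+T)\|}{\|u(n)\|}\ge\|\Phi(T,\theta_n\omega)z_n\|-rK_T(\theta_n\omega)\ge2e^{T(\Lambda-\eta)}-e^{T(\Lambda-\eta)},
\]
so $n\notin\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We average a truncated logarithm of the norm, as is usual in persistence theory \cite{Be}. Fix $\eta\in(0,1)$, take $T,r,\mathcal B$ from Lemma \ref{Lgrow}, and put $M=T/\eta$. Let $\psi\in C^1(\RR)$ vanish on $[\log r,\infty)$, with $\psi'=1$ on $(-\infty,\log r-M]$ and $\psi'$ affine in between. Then
\[
\psi(y)\le\min(0,\,y-\log r+M).
\]
With $\Delta_n=y_{n+T}-y_n$, Taylor's formula and the definition of $\mathcal B$ give
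\[
\psi(y_{n+T})-\psi(y_n)\ge\psi'(y_n)\Delta_n-\frac{\Delta_n^2}{2M}\ge T\Lambda\psi'(y_n)-T\eta-(T|\Lambda|+|\Delta_n|)1_{\mathcal B}(n)-\frac{\Delta_n^2}{2M}.
\]
By Proposition \ref{P}, the upper Ces\`aro mean of $\Delta_n^2$ is at most $T^2C_*$. By the Cauchy--Schwarz inequality, that of $|\Delta_n|1_{\mathcal B}(n)$ is at most $T\sqrt{\eta C_*}$. Sum over $n<N$ and divide by $T$. Almost surely, for all large $N$,
\begin{equation}\label{key}
\frac1T\sum_{j=0}^{T-1}\psi(y_{N+j})\ge\Lambda\sum_{n<N}\psi'(y_n)-C_0\sqrt\eta\,N,
\end{equation}
where $C_0$ depends only on $\Lambda$ and $C_*$.

(i) By Lemma \ref{Lsol}(ii), the left-hand side of \eqref{key} is at most $y_N+o(N)$. Since $0\le\psi'\le1$ and $\eta$ is arbitrary, $\liminf y_N/N\ge\min(\Lambda,0)$. Lemma \ref{Lsol}(ii) extends this to real times. The matching upper bound follows from \eqref{abs} if $\Lambda\ge0$, and from Theorem \ref{T1} if $\Lambda<0$ and {\bf(S2)} holds.

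(ii) The left-hand side of \eqref{key} is nonpositive. So if $\Lambda>0$, the set of $n$ with $\|u(n)\|\le re^{-M}$ has upper density at most $C_0\sqrt\eta/\Lambda$. If $\|u(s)\|\le r'$ for some $s\in[n,n+1]$, then $\|u(n+1)\|\le r'K_1(\theta_n\omega)$. For small $r'$, the set of $n$ with $r'K_1(\theta_n\omega)>re^{-M}$ has upper density at most $\eta$. As $\eta$ is arbitrary, (ii) follows.

(iii) Fix $u_0\ne0$. Let $\nu^t$ be the average over $s\in[1,t+1]$ of the law of $(\theta_s\omega,u(s))$ on $\Omega\times V$. Its first marginal is $\PP$. By \eqref{abs} and the compactness of $W\subset V$, the family $(\nu^t)$ is tight. The skew product $(\omega,v)\mapsto(\theta_s\omega,\varphi(s,\omega,v))$ is continuous. By the Krylov--Bogoliubov argument, it preserves every limit point $\nu=\nu_\omega(dv)\PP(d\omega)$ of $\nu^t$ as $t\to\infty$. For $f\in C_b(V)$, the function $\omega\mapsto\nu_\omega(f)$ is a weak limit in $L^2(\PP)$ of
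\[
\frac1t\int_1^{t+1}f(\varphi(s,\theta_{-s}\omega,u_0))\,ds,
\]
so it depends only on $\omega|_{(-\infty,0]}$. Finally, (ii) and Fatou's lemma give $\nu(\|v\|<r)\le\eta$, with $r=r(\eta)$ as in (ii). Hence $\nu(v=0)=0$.
\end{proof}

\section{High-frequency analysis}\label{s5}

In this section we prove Proposition \ref{P}. With $\kappa$ from {\bf(N2)}, put
\[
\eps=\frac1{8\kappa},\qquad p=2\kappa+14,
\]
and fix an even integer $m$ with $(m/2-1)\eps/4>p$. The argument works because $p$ does not depend on $m$.

A \emph{scale} is a number $\tau=2^{-j}\le\tau_0$. Here $\tau_0\le1/(m+1)$ is a deterministic power of $2$, small enough for the finitely many inequalities below. In particular $(m\tau)^\beta\tau^{-\eps}\le c\tau^{3/8}\le c_0$. So Lemma \ref{Lsol}(i) applies on every interval of length at most $m\tau$ on which $1+\tn{\omega}\le\tau^{-\eps}$.

For a scale $\tau$ and $t\in\tau\NN$, $t>0$, let $E(t,\tau)$ be the event that
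\begin{gather}
0<\|u(t)\|\le\tau^{1/4},\qquad\kappa\le\mu(u(t))\le\tau^{-1-\eps},\label{Ea}\\
1+\tn{\omega}_{[t,t+m\tau]}\le\tau^{-\eps},\qquad\|u(t+m\tau)\|<\tau^p\|u(t)\|.\label{Eb}
\end{gather}

\begin{lemma}\label{Lkick}
$\PP(E(t,\tau)\,|\,\cG_t)\le\tau^{10}$.
\end{lemma}

\begin{proof}
Condition on $\cG_t$. Then $v=u(t)$ is fixed, and we may assume \eqref{Ea}. Take $k$ from {\bf(N2)} for $v$. Let $\chi$ be a fixed smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put
\[
\sigma=\tau^2,\qquad h(r)=\chi(r/\sigma)k .
\]
The interval $[t,t+\sigma]$ lies in some $[n,n+1]$, and conditionally $b|_{[t,n+1]}$ is a Brownian bridge. So $\theta_t\omega|_{[0,m\tau]}$ is conditionally Gaussian, and $h$ is a Cameron--Martin vector of norm at most
\begin{equation}\label{cm}
c\sigma^{-3/2}\|k\|_0\le c\tau^{-3-2\kappa}.
\end{equation}

Move the origin of time to $t$. Let $\omega$ and $\omega'=\omega+sh$ be two paths that both satisfy \eqref{Eb}, and let $u,u'$ be the corresponding solutions starting at $v$. We show that $|s|$ is very small. By Lemma \ref{Lsol}(i), $\|u\|_{m\tau}$ and $\|u'\|_{m\tau}$ are at most $c_1\|v\|\le c_1$. The difference $d=u'-u$ satisfies
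\[
d(t)=sz(t)+\int_0^tS(t-r)\big(F(u')-F(u)\big)\,dr+\int_0^tS(t-r)\big(G(u')-G(u)\big)\,d\omega',
\]
where
\[
z(t)=\int_0^{t\wedge\sigma}S(t-r)G(u(r))k\,\sigma^{-1}\chi'(r/\sigma)\,dr .
\]
Since $\|G(u(r))k\|\le c\|v\|$, we have $\|z(t)\|\le c\|v\|$ and, by \eqref{sg}, $\|z(t)\|_W\le ct^{-1/2}\|v\|$. For $0<t_1<t_2$, the vector $z(t_2)-S(t_2-t_1)z(t_1)$ vanishes if $t_1\ge\sigma$. Otherwise its norm is at most
\[
c\|v\|\min\Big(1,\frac{t_2-t_1}\sigma\Big)\le c\|v\|\Big(\frac{t_2-t_1}{t_1}\Big)^{1/2}.
\]
Hence $\|z\|_{m\tau}\le c\|v\|$. Lemma \ref{Lint} and \eqref{comp} give $\|d-sz\|_{m\tau}\le c\tau^{3/8}\|d\|_{m\tau}$, and therefore
\begin{equation}\label{dz}
\|d-sz\|_{m\tau}\le c\tau^{3/8}|s|\,\|v\| .
\end{equation}

It remains to bound $z(m\tau)$ from below. For $r\le\sigma$, Lemma \ref{Lsol}(i), \eqref{sg} and \eqref{Ea} give
\begin{gather*}
\|u(r)-v\|\le c\big((\sigma\mu(v))^{1/2}+\tau^{-\eps}\sigma^\beta\big)\|v\|\le c\tau^{1/4}\|v\|,\\
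\|S(m\tau-r)-S(m\tau)\|\le c\tau,\qquad\|G(v)-G_0(v)\|\le c\|v\|^2\le c\tau^{1/4}\|v\| .
\end{gather*}
Thus $\|z(m\tau)-S(m\tau)G_0(v)k\|\le c\tau^{1/4}\|v\|$. By {\bf(N2)},
\[
\|S(m\tau)G_0(v)k\|\ge(2+m\tau^{-\eps})^{-\kappa}\|v\|\ge(2+m)^{-\kappa}\tau^{1/8}\|v\| .
\]
Together with \eqref{dz}, this gives $\|d(m\tau)\|\ge\tau^{1/4}|s|\,\|v\|$ if $\tau_0$ is small. But $\|d(m\tau)\|\le2\tau^p\|v\|$ by \eqref{Eb}, so $|s|\le2\tau^{p-1/4}$.

The set of paths satisfying \eqref{Eb} therefore meets every line with direction $h$ in a set of parameters of diameter at most $2\tau^{p-1/4}$. By {\bf(F1)} and \eqref{cm}, its conditional probability is at most $c\tau^{p-13/4-2\kappa}\le\tau^{10}$.
\end{proof}

Let $I\subset(0,\infty)$ be a compact interval. We call a scale $\tau$ \emph{admissible} for $I$ if
\[
1+\tn{\omega}_I\le\tau^{-\eps},\qquad\sup_{t\in I}\|u(t)\|_W\le\tau^{-\eps},
\]
and no event $E(t,\tau')$ with a scale $\tau'\le\tau$ and $t\in I\cap\tau'\NN$ occurs. All scales below an admissible one are admissible. By Lemma \ref{Lkick} and the Borel--Cantelli lemma, almost surely every such $I$ has an admissible scale.

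A dyadic interval $[t-\tau,t]$, $t\in\tau\NN$, is called \emph{slow} if
\[
\|u(t)\|\ge\tau^{\eps/4}\|u(t-\tau)\|>0 .
\]

\begin{lemma}\label{Lcas}
Let $\tau$ be admissible for $I$, let $[t-\tau,t]$ be slow, and suppose $[t-\tau,t+m\tau]\subset I$. Then
\begin{equation}\label{nodrop}
\|u(t+m\tau)\|\ge\tau^p\|u(t)\|,
\end{equation}
and $[t,t+m\tau]$ contains a slow interval of length $\tau$ and a slow interval of length $2\tau$.
\end{lemma}

\begin{proof}
Put $v=u(t)$. By Lemma \ref{Lsol}(i),
\[
\|v\|_W\le c_1\tau^{-1/2}\|u(t-\tau)\|\le c_1\tau^{-1/2-\eps/4}\|v\|,
\]
so $\mu(v)\le\tau^{-1-\eps}$. If \eqref{Ea} holds, then \eqref{nodrop} holds because $E(t,\tau)$ does not occur. Otherwise $\|v\|>\tau^{1/4}$ or $\mu(v)<\kappa$. In both cases $\|v\|_W\le\tau^{-3/8}\|v\|$; in the first case we use $\|v\|_W\le\tau^{-\eps}\le\tau^{-1/8}$. Then Lemma \ref{Lsol}(i) and \eqref{sg} give
\[
\|u(t+m\tau)-v\|\le c\tau^{1/2}\|v\|_W+c\tau^{3/8}\|v\|\le\tfrac12\|v\|,
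\]
and \eqref{nodrop} follows again.

A solution that reaches zero stays there, so $u$ does not vanish on $[t,t+m\tau]$. For each of the lengths $\tau$ and $2\tau$, this interval contains at least $m/2-1$ consecutive dyadic intervals of that length. Suppose that, for one of the two lengths, none of them is slow. Applying Lemma \ref{Lsol}(i) to the two remaining end pieces, we get
\[
\|u(t+m\tau)\|\le c_1^2(2\tau)^{(m/2-1)\eps/4}\|v\|<\tau^p\|v\|
\]
by the choice of $m$ and $\tau_0$. This contradicts \eqref{nodrop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
If $t$ is a dyadic rational with $u(t)\ne0$, then by continuity $[t,t+\tau]$ is slow for all small scales $\tau$. Suppose that $u$ has a first zero $t^*>0$, and let $I=[t^*/2,t^*+1]$. Start from a slow interval of admissible length $\tau$ inside $(t^*/2,t^*)$. Repeated use of Lemma \ref{Lcas} produces a slow interval that ends after $t^*$, which is impossible. Hence $u$ never vanishes.

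Now let $n\ge1$, and let $\tau_n$ be the largest admissible scale for $I=[n,n+3]$. Start from a slow interval $[n,n+\tau]$ with $\tau\le\tau_n$, and use Lemma \ref{Lcas} to double the length repeatedly. We reach a slow interval of length $\tau_n$ whose right endpoint satisfies
\[
t_0\le n+\tau+m(\tau+2\tau+\dots+\tau_n/2)\le n+1 .
\]
From here on we keep the length fixed. This gives right endpoints $t_0<t_1<\cdots$ of slow intervals, continuing up to or beyond $n+2$, with $\tau_n\le t_{j+1}-t_j\le m\tau_n$. By Lemma \ref{Lsol}(i) and \eqref{nodrop},
\[
c_1\|u(t_{j+1})\|\ge\|u(t_j+m\tau_n)\|\ge\tau_n^p\|u(t_j)\| .
\]
Let $t_i$ be the last of these times with $t_i\le n+1$, and let $t_l$ be the first with $t_l\ge n+2$. Then $l-i\le\tau_n^{-1}+1$, $\|u(n+1)\|\le c_1\|u(t_i)\|$ and $\|u(t_l)\|\le c_1\|u(n+2)\|$. Consequently $y_{n+1}-y_{n+2}\le c\tau_n^{-1}\log(1/\tau_n)$. With Lemma \ref{Lsol}(ii) we obtain
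\begin{equation}\label{inc}
|y_{n+2}-y_{n+1}|\le c\tau_n^{-2}+\log K_1(\theta_{n+1}\omega).
\end{equation}

Let $Z_n$ be the largest value of $1/\tau$ for which some $E(t,\tau)$ with $t\in I$ occurs, and put $Z_n=0$ if there is none. By the definition of $\tau_n$ and \eqref{abs}, for all large $n$,
\[
\tau_n^{-1}\le c\big(1+\tn{\theta_n\omega}_{[0,3]}+\bar R(\theta_n\omega)\big)^{1/\eps}+2Z_n .
\]
The first term is a stationary sequence with moments of all orders. The variable $Z_n$ is $\cG_{n+4}$-measurable, and Lemma \ref{Lkick} gives
\[
\EE[Z_n^8\,|\,\cG_n]\le\sum_{\text{scales }\tau}\tau^{-8}\,(3\tau^{-1}+1)\,\tau^{10}\le c .
\]
By Birkhoff's theorem, and by {\bf(F2)} applied to $Z_n^4$, the upper Ces\`aro mean of $\tau_n^{-4}$ is almost surely bounded by a constant that does not depend on $u_0$. The claim now follows from \eqref{inc}.
\end{proof}

\section{Comparison with the deterministic equation}\label{s6}

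We first verify the hypotheses for the reaction--diffusion system
\begin{equation}\label{rd}
du=(D\Delta u-\lambda u+f(u))\,dt+\sum_{j=1}^Jg_j(u)\,dB^{H,j}(t,x),\qquad x\in\TT^d=\RR^d/\ZZ^d,\quad u\in\RR^N .
\end{equation}
Here $D$ is a diagonal matrix with positive entries, $\lambda>0$, and $f,g_j\in C_b^2(\RR^N;\RR^N)$ vanish at zero. The fields $B^{H,j}$ are independent, with spatial covariance $(1-\Delta)^{-s}$ for some $s>d/2$. We take $V=C(\TT^d;\RR^N)$ and $U=C(\TT^d;\RR^J)$ with the maximum norms, so that $U_0=H^s(\TT^d;\RR^J)$. Conditions {\bf(A1)}--{\bf(A4)} hold.

\begin{proposition}\label{Prd}
{\rm(i)} Suppose that the matrices $M_j=g_j'(0)$ are not all zero and have no common invariant subspace other than $\{0\}$ and $\RR^N$. Then {\bf(N1)} and {\bf(N2)} hold.

{\rm(ii)} Suppose that some combination $g=\sum_ja_jg_j$ satisfies $y_ig^i(y)<0$ whenever $|y_i|=|y|_\infty>0$. Then {\bf(S2)} holds.
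\end{proposition}

\begin{proof}
(i) Let $v\ne0$, and let $\ell\in V^*$ annihilate $\Phi(1,h)v$ for all $h$. Put $L=A+F_0$ and $B_k=G_0(\cdot)k$. Take $\dot h=\sum_{i=1}^ls_i\phi_i(t)k_i$, where $k_i\in U$ and the $\phi_i$ are smooth probability densities with disjoint, ordered supports. Differentiate in $s_1,\dots,s_l$ at zero and let the supports shrink to $1/2$. This gives
\begin{equation}\label{word}
\ell\big(e^{L/2}B_{k_l}\cdots B_{k_1}e^{L/2}v\big)=0 .
\end{equation}
On Fourier coefficients, $e^{L/2}$ acts by invertible matrices with Gaussian decay. Hence $\tilde v=e^{L/2}v$ and $\tilde\ell=(e^{L/2})^*\ell$ are real analytic functions, and $\tilde v\not\equiv0$. By \eqref{word}, $\tilde\ell(x)\cdot M\tilde v(x)=0$ for all $x$ and all nonempty products $M$ of the $M_j$. The common kernel of the $M_j$ is invariant and therefore trivial. So if $\tilde v(x)\ne0$, the vectors $M\tilde v(x)$ span a nonzero invariant subspace, which must be $\RR^N$. Thus $\tilde\ell$ vanishes on an open set, and $\ell=0$. This proves {\bf(N1)}.

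Next let $\|v\|=1$ and let $\mu=\mu(v)$ be large. From $\|v-S(t)v\|\le c(t\mu)^{1/2}$ and $\|\nabla S(t)v\|\le ct^{-1/2}$ we get
\[
|v(x)-v(x')|\le c\big(\mu^{1/2}|x-x'|\big)^{1/2}.
\]
Choose $x_0$ with $|v(x_0)|_\infty=1$. Since the common kernel is trivial, there are constants $c_2,c_3>0$, independent of $v$, and indices $i,j$ with the following property. On the ball of radius $c_3\mu^{-1/2}$ about $x_0$, the function $(M_jv)_i$ has constant sign and modulus at least $c_2$. Let the $j$-th component of $k$ be a rescaled bump function with values in $[0,1]$, supported in this ball and equal to one on the ball of half the radius. Let the other components vanish. Then $\|k\|_U=1$ and $\|k\|_0\le c\mu^{s/2}$. The Gaussian lower bound for the heat kernel gives
\[
|(S(t)G_0(v)k)_i(x_0)|\ge c^{-1}(1+\mu t)^{-d/2},\qquad 0<t\le1 .
\]
So {\bf(N2)} holds for large $\kappa$.

(ii) For $h(t)=\Gamma t\,(a_1,\dots,a_J)$, the reaction term is $-\lambda y+f(y)+\Gamma g(y)$. If $\Gamma$ is large, its $i$-th component times ${\rm sign}(y_i)$ is less than $-R_1$ whenever $|y_i|=|y|_\infty\in[r/4,2R_1]$. The maximum principle for invariant rectangles \cite[Chapter 14]{Sm} gives $\|u(t)\|\le\max(R_1(1-t),r/2)$ for $\|u_0\|\le R_1$. Take $T=1$.
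\end{proof}

Identity \eqref{word} also shows that, for equations in $\RR^N$, Theorem \ref{T2} applies under {\bf(A1)}--{\bf(A4)} as soon as the matrices $B_k$ are not all zero and act irreducibly.

For a scalar equation \eqref{rd} with $J=1$, both parts of Proposition \ref{Prd} apply if $g_1'(0)\ne0$ and $g_1$ has no other zero. We assume this in the two examples below. Theorems \ref{T1} and \ref{T2} then hold for every intensity of the noise and every $u_0\neq0$, including initial data that change sign.

Now replace $G$ by $\sigma G$ in \eqref{eq}, and write $\Lambda(\sigma)$ for the exponent. By Fatou's lemma, $\Lambda(\sigma)$ is an infimum of upper semicontinuous functions of $\sigma$. Hence
\[
\limsup_{\sigma\to0}\Lambda(\sigma)\le\Lambda(0),
\]
and $\Lambda(0)$ is the growth bound of $A+F_0$. If the Lipschitz constant of $F$ is less than $\lambda$, then $\Lambda(0)<0$ and {\bf(S2)} holds with $h=0$. For bounded $G$, Theorem \ref{T1} thus gives stability for small $\sigma$, as in \cite{DGNS}. It also shows that the full set of stable intensities is $\{\sigma:\Lambda(\sigma)<0\}$. The deterministic and the stochastic equation can disagree in both directions.

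\emph{Noise can create global stability.} In the scalar equation, let $f'(0)<\lambda$ and let $f(y)-\lambda y$ have further zeros. The deterministic equation has several equilibria and is not exponentially stable. For every small $\sigma\ne0$, however, $\Lambda(\sigma)<0$ and {\bf(S2)} holds, so the trivial solution is exponentially stable. If the noise is a single scalar fBm, constant in space, then $\Phi(t,\omega)=e^{\sigma g_1'(0)\omega(t)}e^{t(A+F_0)}$. In this case Theorem \ref{T1} gives exponential stability for all $\sigma\ne0$, with $\Lambda=f'(0)-\lambda$.

\emph{Noise can destroy stability.} In the scalar equation \eqref{rd}, let $f=0$, $D=1$ and $g_1'(0)=1$. Then $\Lambda=\Lambda'-\lambda$, where $\Lambda'$ is the exponent of $dv=\Delta v\,dt+v\,d\omega$. The Cole--Hopf transformation shows that $\Lambda'>0$. Indeed, let $\omega$ be smooth and $v(0)=1$. Then $\phi=\log v$ solves $\partial_t\phi=\Delta\phi+|\nabla\phi|^2+\dot\omega$. With $\delta_n=\int_n^{n+1}\|\nabla\phi\|_{L^2}^2\,dt$ we obtain
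\[
\log\|v(T)\|\ge\int\phi(T,x)\,dx=\int\omega(T,x)\,dx+\sum_{n<T}\delta_n .
\]
Let $X(\omega)$ be the distance in $L^2(0,1)$ of $t\mapsto\int\omega(t,x)\cos(2\pi x_1)\,dx$ from the constants. Testing the equation for $\phi$ with $\cos(2\pi x_1)$ gives $X(\theta_n\omega)\le c(\delta_n^{1/2}+\delta_n)$. Therefore
\[
\log\|v(T)\|\ge\int\omega(T,x)\,dx+c^{-1}\sum_{n<T}\min(X,X^2)(\theta_n\omega).
\]
By continuity this holds for all $\omega\in\cC_T$, and Birkhoff's theorem gives $\Lambda'\ge c^{-1}\EE\min(X,X^2)>0$. For $0<\lambda<\Lambda'$, the deterministic equation is a damped heat equation. By Theorem \ref{T2}, every nonzero solution of the stochastic equation nevertheless persists, and a nontrivial stationary solution exists.

\end{document}
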